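\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On weak compactness in the dual of non-commutative $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a maximal subdiagonal algebra in an arbitrary von Neumann algebra $M$. Every weakly relatively compact subset of the dual $A^\star$ lifts to a weakly relatively compact subset of $M^\star$, with normal functionals lifted to normal ones and norms enlarged by a factor of at most $2/\sqrt3$. This answers a question of Ueda, and the constant is optimal. We also show that $A$ has Pe{\l}czy\'nski's property (V) and is a Grothendieck space.
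\end{abstract}

\section{Introduction}

Two classical theorems describe weak compactness for the algebra $H^\infty(\mathbb D)\subset L^\infty(\mathbb T)$. The first, due to Kisljakov, Delbaen and Pe{\l}czy\'nski (see \cite[\S7]{Pe}), says that weakly relatively compact subsets of the predual $L^1(\mathbb T)/H^\infty(\mathbb D)_\perp$ lift to weakly relatively compact subsets of $L^1(\mathbb T)$. The second, due to Bourgain \cite{Bo}, concerns the whole dual: $H^\infty(\mathbb D)$ has Pe{\l}czy\'nski's property (V) and is a Grothendieck space. We prove non-commutative versions of both.

The setting is that of Arveson \cite{Ar}. Let $M$ be a von Neumann algebra. A $\sigma$-weakly closed unital subalgebra $A$ is \emph{subdiagonal} if $A+A^*$ is $\sigma$-weakly dense in $M$ and there is a faithful normal conditional expectation $E$ onto $D=A\cap A^*$ that is multiplicative on $A$. The largest subdiagonal algebra for $E$ that contains $A$ is
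\begin{equation}\label{max}
A_{\max}=\{x\in M \mid E(axa')=0 \text{ for all } a,a'\in A \text{ with } E(a)=0 \text{ or } E(a')=0\}
\end{equation}
\cite[Theorem 2.2.1]{Ar}. When $A=A_{\max}$ we call $A$ \emph{maximal subdiagonal}, or a \emph{non-commutative $H^\infty$-algebra}. A subdiagonal algebra is \emph{finite tracial} if $E$ preserves a faithful normal tracial state. We also treat \emph{nest subalgebras} $\{x\in M\mid (1-p)xp=0 \text{ for all }p\in\mathcal N\}$, where $\mathcal N$ is any chain of projections in $M$. As in \cite{U2}, $X^\star$ is the dual of a Banach space $X$, and the predual $M_\star/A_\perp$ is regarded as the normal part of $A^\star$.

Ueda \cite[Theorem 2.9]{U2} proved that, for finite tracial $A$, the Hahn--Banach extensions of a weakly relatively compact subset of $M_\star/A_\perp$ form a weakly relatively compact subset of $M_\star$. He asked in \cite[\S3.1]{U2} whether liftability persists for semifinite algebras, and for non-tracial ones. Blecher and Labuschagne \cite{BL1,BL2} have since carried his peak set theorem \cite{U1} to $\sigma$-finite algebras, and its F.~\& M.~Riesz and Gleason--Whitney consequences further still. Recently Gao, Huang, Xu and Zhu \cite{GHXZ} proved that the quotients $L^1(M)/H^1$ have cotype $2$. To our knowledge the lifting question has remained open, as has property (V), even for finite tracial $A$.

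Our main result, Theorem \ref{main}, holds for every von Neumann algebra $M$, every maximal subdiagonal algebra or nest subalgebra $A$, and the whole dual $A^\star$. It says that the members $\varphi$ of a weakly relatively compact set $W\subset A^\star$ have extensions $\tilde\varphi\in M^\star$ which form a weakly relatively compact set and satisfy
\[
\|\tilde\varphi\|\le\frac{2}{\sqrt3}\,\|\varphi\|.
\]
If $W\subset M_\star/A_\perp$, the extensions can be taken normal. The loss in norm is unavoidable. For normal functionals, Hahn--Banach extensions work whenever $M$ is finite, which recovers Ueda's lifting theorem. Every $M$ that is not finite contains an $A$ for which they fail and for which $2/\sqrt3$ is the best constant (Theorem \ref{dich}).

The proof also characterizes weak compactness in $A^\star$ by series in $A$. It follows that $A$ has property (V) and is a Grothendieck space (Corollary \ref{V}). This contains Bourgain's theorem and the von Neumann algebra case of Pfitzner's theorem \cite{Pf}. It applies, for example, to all nest algebras and to $H^\infty(\mathbb D;B(\ell^2))$.

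The main tool is a form of Havin's lemma \cite{Ha} with universal constants. For $H^\infty(\mathbb D)$, uniform lemmas of this kind go back to Bourgain \cite{Bo}, and we borrow from Kislyakov \cite{Ki} the idea of majorizing a weight by one that dominates its own Hilbert transform. To handle non-commuting weights we combine this with Kato's comparison of fractional powers \cite{Ka}.

\section{A Uniform Havin Lemma}

We write $X_1$ for the closed unit ball of $X$, and $\|x\|_\mu=\mu(x^*x+xx^*)^{1/2}$ for a state $\mu$ on $M$. States need not be normal. We say that a $\sigma$-weakly closed unital subalgebra $A\subset M$ has property (H) if the following holds.

\begin{itemize}
\item[(H)] For each $\eps\in(0,1)$ there is $\delta(\eps)>0$ such that, whenever $h_1,\dots,h_n\in M$ are positive contractions with $\frac1n\sum_l h_l\le\delta(\eps)$, there are $b_1,\dots,b_n\in A_1$ with
\[
\|h_lb_l\|\le\eps,\qquad \|b_lh_l\|\le\eps,\qquad \frac1n\sum_l\re b_l\ge1-\eps .
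\]
\end{itemize}

In the first three lemmas $A$ is finite tracial, with trace $\tau$ and $L^p$-norms $\|\cdot\|_p$. The Hilbert transform $x\mapsto x^\sim$ is a contraction on $L^2(M,\tau)$ that preserves self-adjointness, and $(1+t(v+iv^\sim))^{-1}\in A_1$ for $v\in M_+$ and $t>0$; see \cite[Lemma 2]{Ra}. The last fact extends to positive $v\in L^2$: approximate $v$ by its truncations, use the resolvent identity, and recall that $A_1$ is $\|\cdot\|_2$-complete. Put
\[
\Sigma=\{F\in A\mid \re F\text{ is positive and invertible},\ \pm\im F\le2\re F\}.
\]
This set is closed under addition.

\begin{lemma}\label{major}
For each positive invertible $w\in M$ there is $F\in\Sigma$ with $\re F\ge w$ and $\|F\|_2\le6\|w\|_2$.
\end{lemma}

\begin{proof}
Let $w_0=w$, $w_{n+1}=|w_n^\sim|$ and $v=\sum_{n\ge0}2^{-n}w_n\in L^2$. Then $v\ge w$, $\|v\|_2\le2\|w\|_2$ and $\pm v^\sim\le\sum_n2^{-n}w_{n+1}\le2v$. The element $Z=v+iv^\sim$ satisfies $\|Z\|_2\le3\|w\|_2$. Put
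\[
t=\|w\|^{-1},\qquad R=(1+tZ)^{-1}\in A_1,\qquad G=ZR=t^{-1}(1-R)\in A.
\]
Since $R^*(1+tZ^*)=1$, we have $G=R^*ZR+tG^*G$. Hence $\re G=R^*vR+tG^*G$ and $\im G=R^*v^\sim R$, so that $\pm\im G\le2\re G$. From $1=R+tG$ we get
\[
w\le2R^*wR+2t^2G^*wG\le 2R^*vR+2tG^*G=2\re G .
\]
Take $F=2G$.
\end{proof}

The next lemma is a quantitative case of a theorem of Kato \cite{Ka}. We prove it because the dependence on $\alpha$ is essential here.

\begin{lemma}\label{kato}
Let $F\in\Sigma$, $v=\re F$ and $0<\alpha\le1/4$. Then $F^{\pm\alpha}\in A$ and $\|F^\alpha v^{-\alpha}-1\|\le8\alpha$.
\end{lemma}

\begin{proof}
The spectrum of $F$ lies in a disk contained in the open right half-plane, so $F^{\pm\alpha}\in A$ by power series. Write $\im F=v^{1/2}Kv^{1/2}$ with $K=K^*$ and $\|K\|\le2$, and put $g_t=v^{1/2}(t+v)^{-1}$. Two applications of the resolvent identity give
\[
(t+v)^{-1}-(t+F)^{-1}=g_tQ_tg_t,\qquad Q_t=iK+K(1+tv^{-1}+iK)^{-1}K,
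\]
and $\|Q_t\|\le6$. Therefore
\[
F^\alpha-v^\alpha=\frac{\sin\pi\alpha}{\pi}\int_0^\infty t^\alpha g_tQ_tg_t\,dt .
\]
For $s>0$ we have $\int_0^\infty s(t+s)^{-2}dt=1$ and
\[
\int_0^\infty t^{2\alpha}s^{1-2\alpha}(t+s)^{-2}dt=\frac{2\pi\alpha}{\sin2\pi\alpha}\le\frac\pi2 .
\]
So for unit vectors $\xi,\eta$, the Cauchy--Schwarz inequality and the spectral theorem give
\begin{align*}
|\langle(F^\alpha-v^\alpha)v^{-\alpha}\xi,\eta\rangle|
&\le6\alpha\Big(\int_0^\infty t^{2\alpha}\|g_tv^{-\alpha}\xi\|^2dt\Big)^{1/2}\Big(\int_0^\infty\|g_t\eta\|^2dt\Big)^{1/2}\\
&\le6\alpha\sqrt{\pi/2}\le8\alpha .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{havin}
For each $\eps>0$ there is $\delta_0(\eps)>0$, independent of $A$ and $M$, with the following property. Let $w$ and $F$ be as in Lemma \ref{major} with $\|w\|_2=1$, and put $v=\re F$ and $\mu=\tau(w^2\,\cdot\,)$. If $h\in M$ is a positive contraction with $\tau(v^2h)\le\delta_0(\eps)$, then some $b\in A_1$ satisfies $\|hb\|\le\eps$, $\|bh\|\le\eps$ and $\re\mu(b)\ge1-\eps$.
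\end{lemma}

\begin{proof}
Fix $\alpha\in(0,1/16]$ with $65\alpha+\sqrt{130\alpha}\le\eps$, and put $p=2/\alpha$ and $y=(v^\alpha h^2v^\alpha)^{1/(2\alpha)}$. The Araki--Lieb--Thirring inequality \cite{Ko} says that $\tau((aba)^r)\le\tau(a^rb^ra^r)$ for $a,b\ge0$ and $r\ge1$. It gives
\[
\|y\|_2^2\le\tau(vh^{2/\alpha}v)\le\tau(v^2h)\le\delta_0 .
\]
Apply Lemma \ref{major} to $\alpha^{-1/\alpha}(y+\delta_0^{1/2})$. We obtain $F'\in\Sigma$ whose real part $v'$ satisfies $v'\ge\alpha^{-1/\alpha}y$ and $\|v'\|_2\le12\alpha^{-1/\alpha}\delta_0^{1/2}$. Put
\[
F_1=F+F',\qquad v_1=v+v',\qquad z=v^\alpha v_1^{-\alpha}.
\]
Since $s\mapsto s^{2\alpha}$ is operator monotone, $w^{2\alpha}\le v^{2\alpha}\le v_1^{2\alpha}$ and $v^\alpha h^2v^\alpha=y^{2\alpha}\le\alpha^2v_1^{2\alpha}$. Thus
\[
\|z\|\le1,\qquad \|v_1^{-\alpha}w^\alpha\|\le1,\qquad\|hz\|\le\alpha .
\]
Now $(1-z)w=(v_1^\alpha-v^\alpha)(v_1^{-\alpha}w^\alpha)w^{1-\alpha}$. We use H\"older's inequality and the inequality $\|a\|_p^p+\|b\|_p^p\le\|a+b\|_p^p$ for $a,b\ge0$ \cite[Lemma 5.1]{FK}. They give
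\[
\|(1-z)w\|_2^p\le\|v_1^\alpha-v^\alpha\|_p^p\le\|v_1\|_2^2-\|v\|_2^2\le12\|v'\|_2+\|v'\|_2^2 .
\]
Choose $\delta_0$, depending only on $\alpha$, so that the right side is at most $\alpha^p$. Then $|1-\mu(z)|\le\alpha$.

It remains to replace $z$ by an element of $A$. By Lemma \ref{kato}, $F^\alpha F_1^{-\alpha}\in A$, and this element equals $UzU_1^{-1}$ with $\|U-1\|\le8\alpha$ and $\|U_1-1\|\le8\alpha$. So it is within $32\alpha$ of $z$. Hence $b'=(1+32\alpha)^{-1}F^\alpha F_1^{-\alpha}$ lies in $A_1$ and is within $64\alpha$ of $z$. Consequently $\|hb'\|\le65\alpha$ and $|1-\mu(b')|\le65\alpha$.

Apply the same argument to $A^*$ and $F^*$, and take the adjoint. This gives $b''\in A_1$ with $\|b''h\|\le65\alpha$ and $|1-\mu(b'')|\le65\alpha$. Then $\|(1-b'')w\|_2^2\le2\re(1-\mu(b''))\le130\alpha$, and $b=b'b''$ has the required properties.
\end{proof}

\begin{proposition}\label{H}
All maximal subdiagonal algebras and all nest subalgebras have property {\rm(H)}, with one universal function $\delta$.
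\end{proposition}

\begin{proof}
Put $\delta(\eps)=\eps\delta_0(\eps/2)/72$, and let $h_1,\dots,h_n$ be as in (H).

\emph{Finite tracial algebras.} Let $K$ be the set of all averages $\frac1n\sum_l b_l$ with $b_l\in A_1$ and $\|h_lb_l\|,\|b_lh_l\|\le\eps$. It is convex and $\sigma$-weakly compact. Let $\mu$ and $v$ be as in Lemma \ref{havin}. As $\tau(v^2)\le36$, at most $\eps n/2$ indices $l$ satisfy $\tau(v^2h_l)>\delta_0(\eps/2)$. Take $b_l=0$ for these, and use Lemma \ref{havin} for the others. We get $\max_{k\in K}\re\mu(k)\ge(1-\eps/2)^2\ge1-\eps$. Such states $\mu$ form a convex norm dense set of normal states. By the minimax theorem, some $k\in K$ satisfies $\re k\ge1-\eps$.

The other cases are obtained by taking limits, using this observation:
\begin{equation}\label{lim}
\begin{gathered}
\text{if positive contractions $h^i\to h$ strongly and contractions $b^i\to b$ $\sigma$-weakly,}\\
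\text{then $h^ib^i\to hb$ and $b^ih^i\to bh$ $\sigma$-weakly.}
\end{gathered}
\end{equation}

\emph{Maximal subdiagonal algebras in $\sigma$-finite $M$.} By \cite{JOS}, $A$ is invariant under the modular group of an $E$-invariant faithful normal state. Haagerup's reduction, in the form given by Xu \cite[\S\S2--3]{Xu}, then provides:
\begin{itemize}
\item a von Neumann algebra $R\supset M$, a normal conditional expectation $\Phi:R\to M$, and a $\sigma$-weakly closed algebra $\hat A\subset R$ with $\Phi(\hat A)\subset A$;
\item von Neumann subalgebras $R_m\subset R$ with conditional expectations $\Phi_m$, such that $\Phi_m(x)\to x$ strongly for $x\in R$ and $\hat A\cap R_m$ is a finite tracial subdiagonal algebra in $R_m$.
\end{itemize}
Apply the first case to $\Phi_m(h_1),\dots,\Phi_m(h_n)$ and take $\sigma$-weak cluster points as $m\to\infty$. By \eqref{lim} we obtain $b_l\in\hat A_1$ satisfying the inequalities in (H). The elements $\Phi(b_l)\in A_1$ satisfy them too.

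\emph{Maximal subdiagonal algebras in general.} The $\sigma$-finite projections $q$ of $D$ increase to $1$. Each $qMq$ is $\sigma$-finite, and $qAq$ is subdiagonal in it. The second case, applied to the elements $qh_lq$, gives $b_l^q\in(qAq)_{\max}$. Let $(b_l)$ be a $\sigma$-weak cluster point of $(b_l^q)$. The inequalities in (H) hold by \eqref{lim}. If $a,a'$ are as in \eqref{max} and $p\le q$ is a projection in $D$, then $E(pap\,b^q_l\,pa'p)=0$. Letting first $q\nearrow1$ and then $p\nearrow1$ gives $E(ab_la')=0$. Thus $b_l\in A_{\max}=A$.

\emph{Nest subalgebras.} A finite chain gives a block upper triangular algebra, which is maximal subdiagonal. An arbitrary nest subalgebra is the decreasing intersection of the algebras of its finite subchains, and we take cluster points once more.
\end{proof}

From here until the end of \S3, $A$ is any algebra with property (H). We first translate (H) into statements about states.

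\begin{lemma}\label{state}
Let $\mu$ be a state on $M$ and $\eps\in(0,1)$. There is a state $\nu$, normal if $\mu$ is normal, such that every positive contraction $h\in M$ with $\nu(h)<\delta(\eps)$ admits $b\in A_1$ with $\|hb\|\le\eps$, $\|bh\|\le\eps$ and $\re\mu(b)\ge1-\eps$.
\end{lemma}

\begin{proof}
Let $B$ be the set of positive contractions that admit no such $b$. By (H), every average of members of $B$ has norm greater than $\delta(\eps)$. So the convex hull of $B$ misses the open convex set of self-adjoint elements with spectrum in $(-\infty,\delta(\eps))$. Separating the two gives a state $\nu$ with $\nu\ge\delta(\eps)$ on $B$.

Suppose that $\mu$ is normal, and let $\nu=\nu^n+\nu^s$ be the decomposition into normal and singular parts. There is a net of projections $p_j\nearrow1$ with $\nu^s(p_j)=0$ \cite[Theorem III.3.8]{Ta}. If $\nu^n(h)<\delta(\eps)$, then eventually $\nu(p_jhp_j)<\delta(\eps)$, so that $p_jhp_j\notin B$. By \eqref{lim} and the normality of $\mu$, we get $h\notin B$. Thus any normal state dominating $\nu^n$ will do.
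\end{proof}

\begin{lemma}\label{control}
For each state $\mu$ on $M$ there is a state $\nu\ge\mu/2$ with the following property. For each $\eps\in(0,1)$ there is $t>0$ such that every positive contraction $h\in M$ with $\nu(h)\le t$ admits $c\in A$ with
\[
\|1-2c\|\le1,\qquad\|c\|_\nu\le\eps,\qquad\|h(1-c)\|\le\eps,\qquad\|(1-c)h\|\le\eps .
\]
\end{lemma}

\begin{proof}
Put $\mu_1=\mu$. Let $\mu_{n+1}$ be the state that Lemma \ref{state} assigns to $\frac1n\sum_{k\le n}\mu_k$ and $1/(2n^2)$, and put $\nu=\sum_{n\ge1}2^{-n}\mu_n$. If $\nu(h)<2^{-n-1}\delta(1/(2n^2))$, then there is $b\in A_1$ with $\|hb\|,\|bh\|\le1/n$ and $1-\re\mu_k(b)\le1/n$ for all $k\le n$. Hence $1-\re\nu(b)\le1/n+2^{1-n}$. So for $t$ small we may assume that $\|hb\|$, $\|bh\|$ and $1-\re\nu(b)$ are at most $\eps^4/4$. In particular $\|1-b\|_\nu\le\eps^2$.

Let $r=1-\eps$, $u=(b-r)(1-rb)^{-1}\in A_1$ and $c=(1-u)/2$. Then
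\[
c=\tfrac{1+r}{2}(1-b)(1-rb)^{-1},\qquad 1-c=\tfrac{1-r}2+\tfrac{1-r^2}{2}\,b(1-rb)^{-1}.
\]
All factors here commute and $\|(1-rb)^{-1}\|\le1/\eps$, so the estimates follow.
\end{proof}

Note that $\|1-2c\|\le1$ implies
\begin{equation}\label{half}
\|c\|\le1,\qquad\|1-c\|\le1,\qquad c^*c\le\re c,\qquad cc^*\le\re c .
\end{equation}

\section{Weakly Relatively Compact Subsets in $A^\star$}

Let $M$ act in its universal representation. By polar decomposition, each $\phi\in M^\star$ has the form $\phi(x)=\|\phi\|\langle x\xi,\eta\rangle$ with unit vectors $\xi,\eta$. The vector state of $\xi$ can be taken normal if $\phi$ is normal, and singular if $\phi$ is singular and non-zero.

We start with an F.~\& M.~Riesz theorem. For subdiagonal algebras see \cite{U1,BL1,BL2}. The proof below also covers nest subalgebras and will be used again in \S4.

\begin{lemma}\label{riesz}
If $\phi\in M^\star$ annihilates $A$, then so do its normal and singular parts $\phi^n$ and $\phi^s$.
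\end{lemma}

\begin{proof}
We may assume that both parts are non-zero. Write $\phi^n=\|\phi^n\|\langle\,\cdot\,\xi,\eta\rangle$ and $\phi^s=\|\phi^s\|\langle\,\cdot\,\xi',\eta'\rangle$ as above. Let $\nu$ be the normal state that Lemma \ref{state} assigns to the vector state of $\xi$ and to $\eps$. By singularity there is a projection $h\in M$ with $h\xi'=\xi'$ and $\nu(h)<\delta(\eps)$. The corresponding $b$ satisfies $\|(1-b)\xi\|\le\sqrt{2\eps}$ and $\|b\xi'\|\le\eps$. For $a\in A_1$ we have $\phi(ab)=0$, so $|\phi^n(a)|\le\sqrt{2\eps}\|\phi^n\|+\eps\|\phi^s\|$. Let $\eps\to0$.
\end{proof}

A series $\sum_k a_k$ is \emph{wuC} (weakly unconditionally Cauchy) if the sums $\sum_{k\le n}\theta_ka_k$ with $|\theta_k|\le1$ are uniformly bounded. Call it \emph{normalized} if they all have norm at most $1$. For a bounded set $W\subset A^\star$ define
\begin{align*}
\omega(W)&=\inf\{r>0\mid W\subset K+r(A^\star)_1\text{ for some weakly compact }K\},\\
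\gamma(W)&=\sup\Big\{\limsup_k\sup_{\varphi\in W}|\varphi(a_k)|\ \Big|\ \textstyle\sum_k a_k\text{ is a normalized wuC series in }A\Big\},\\
\rho(W)&=\inf_{\mu,\,t>0}\ \sup\{|\varphi(a)|\mid\varphi\in W,\ a\in A_1,\ \|a\|_\mu\le t\},
\end{align*}
where $\mu$ runs over the states of $M$. By Grothendieck's lemma, $W$ is weakly relatively compact if and only if $\omega(W)=0$. We say that a state $\mu$ \emph{controls} $W$ if the supremum in the last line tends to $0$ as $t\to0$. If $\rho(W)=0$, then a suitable countable convex combination of states controls $W$. These definitions, and the next proposition, also apply to $M$ in place of $A$.

For C$^*$-algebras, the description of weak compactness by a controlling state is due to Akemann \cite{Ak}, and that by wuC series to Pfitzner \cite{Pf}. See \cite{FP} for a short proof of the latter and \cite{Kr} for a quantitative form. We shall use the inequality
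\begin{equation}\label{gram}
\|x^*x+y^*y\|\le\max\{\|x\|,\|y\|\}^2+\|xy^*\|,
\end{equation}
which holds because the left side is the norm of $\left[\begin{smallmatrix}xx^*&xy^*\\yx^*&yy^*\end{smallmatrix}\right]$.

\begin{proposition}\label{measures}
$\omega(W)=\gamma(W)=\rho(W)$ for every bounded $W\subset A^\star$.
\end{proposition}

\begin{proof}
A wuC series defines a bounded map $A^\star\to\ell^1$. By Schur's theorem its terms tend to $0$ uniformly on weakly compact sets. Hence $\gamma\le\omega$.

If $r>\rho(W)$, there are $\mu$ and $t$ with $|\varphi(a)|\le r\|a\|+(r/t)\|a\|_\mu$ for all $\varphi\in W$ and $a\in A$. By the Hahn--Banach theorem, $\varphi=\varphi'+\varphi''$ with $|\varphi'|\le(r/t)\|\cdot\|_\mu$ and $\|\varphi''\|\le r$. The seminorm $\|\cdot\|_\mu$ is Hilbertian, so the $\varphi'$ lie in a weakly compact set. Hence $\omega\le\rho$.

To prove $\rho\le\gamma$, assume $W\subset(A^\star)_1$ and let $0<r<\rho(W)$. For each $j$ in the directed set $M^\star_+$, choose $\varphi_j\in W$ and $a_j\in A_1$ with $|\varphi_j(a_j)|>r$ and $j(a_j^*a_j+a_ja_j^*)\le1$. Then $\|a_j\|_\nu\to0$ for \emph{every} state $\nu$. Write a Hahn--Banach extension of $\varphi_j$ as $\|\varphi_j\|\langle\,\cdot\,\xi_j,\eta_j\rangle$ with unit vectors. After passing to a subnet, the states $\frac12(\langle\,\cdot\,\xi_j,\xi_j\rangle+\langle\,\cdot\,\eta_j,\eta_j\rangle)$ converge weak$^\star$ to a state $\mu$. Take $\nu$ from Lemma \ref{control}. Then
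\begin{equation}\label{tail}
\limsup_j\big(\|c\xi_j\|^2+\|c^*\eta_j\|^2\big)\le2\|c\|_\mu^2\le4\|c\|_\nu^2\qquad(c\in M).
\end{equation}

Fix $\eps_k>0$ with $\sum_k\eps_k=\eps<1$. We choose indices $j_k$ and elements $c_k\in A$ inductively. Writing $x_k=a_{j_k}$ and $b_k=1-c_k$, we require
\begin{gather*}
\|1-2c_k\|\le1,\qquad\|c_k\|_\nu\le\eps_k,\qquad\|x_k^*b_k\|\le\eps_k,\qquad\|b_kx_k^*\|\le\eps_k,\\
\|c_l\xi_{j_k}\|\le3\eps_l,\qquad\|c_l^*\eta_{j_k}\|\le3\eps_l\qquad(l<k).
\end{gather*}
By \eqref{tail}, the second line holds for all sufficiently large $j_k$. For large $j_k$, Lemma \ref{control} also applies to $h=\frac12(x_k^*x_k+x_kx_k^*)$ with precision $\eps_k^2/2$, and this gives the first line.

Put $y_k=b_1\cdots b_{k-1}x_kb_{k-1}\cdots b_1\in A$. By telescoping, $b_{k-1}\cdots b_1$ moves $\xi_{j_k}$ by at most $3\eps$, and $b_{k-1}^*\cdots b_1^*$ moves $\eta_{j_k}$ by at most $3\eps$. Hence $|\varphi_{j_k}(y_k)|\ge r-6\eps$.

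If $z\in M$, $m=\max\{1,\|z\|\}$ and $|\theta|\le1$, then \eqref{gram} gives
\[
\|\theta x_k+b_kzb_k\|^2\le m^2+3\eps_km\le(1+2\eps_k)^2m^2 .
\]
Apply this from the inside outwards to
\[
\sum_{k\le n}\theta_ky_k=\theta_1x_1+b_1\big(\theta_2x_2+b_2(\cdots)b_2\big)b_1 .
\]
We get $\|\sum_{k\le n}\theta_ky_k\|\le e^{2\eps}$ whenever $|\theta_k|\le1$. Thus $\gamma(W)\ge e^{-2\eps}(r-6\eps)$. Let $\eps\to0$ and $r\to\rho(W)$.
\end{proof}

To lift a functional we shall remove a corner $x\mapsto\phi(cxc)$ from a Hahn--Banach extension $\phi$. The next lemma chooses $c$, and the one after it estimates the cost.

\begin{lemma}\label{cut}
Let $\nu$ be as in Lemma \ref{control} and $\eps\in(0,1)$. There is $d>0$ such that, for any unit vectors $\xi,\eta$, some $c\in A$ satisfies $\|1-2c\|\le1$, $\|c\|_\nu\le\eps$ and
\[
\|y(1-c)\xi\|\le\eps,\qquad\|y(1-c)^*\eta\|\le\eps\qquad\text{for all }y\in M_1\text{ with }\|y\|_\nu\le d .
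\]
\end{lemma}

\begin{proof}
Fix an integer $N\ge6/\eps^2$ and put $t_0=1$. Given $t_n$, put $\beta_n=\min\{N^{-2},\sqrt{t_n/8}\}$. Choose $0<t_{n+1}\le t_n/2$ so that Lemma \ref{control} applies with precision $\beta_n$ whenever $\nu(h)\le t_{n+1}$. Put $d=\sqrt{t_N/8}$. These numbers do not depend on $\xi$ and $\eta$.

Let $\sigma$ be the mean of the vector states of $\xi$ and $\eta$, and let
\[
m(t)=\sup\{\sigma(h)\mid h\in M,\ 0\le h\le1,\ \nu(h)\le t\}.
\]
This function is monotone with values in $[0,1]$, so $m(t_n)\le m(t_{n+1})+1/N$ for some $n<N$. Choose a positive contraction $h$ with $\nu(h)\le t_{n+1}$ and $\sigma(h)\ge m(t_{n+1})-1/N$. Let $c$ be given by Lemma \ref{control} for $h$ and $\beta_n$.

Let $x$ be either $y(1-c)$ or $y(1-c)^*$, with $y$ as in the statement. Then $\nu(x^*x)\le2d^2+2\beta_n^2\le t_n/2$ and $\|xh^{1/2}\|\le\sqrt{\beta_n}\le1/N$. Thus $\nu(h+x^*x)\le t_n$, and $\|h+x^*x\|\le1+1/N$ by \eqref{gram}. It follows that
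\[
\sigma(h)+\sigma(x^*x)\le(1+1/N)\,m(t_n)\le\sigma(h)+3/N .
\]
So $\|x\xi\|^2+\|x\eta\|^2\le6/N\le\eps^2$.
\end{proof}

Put $\lambda=2/\sqrt3$. This is known to be the norm of triangular truncation on $2\times2$ matrices \cite{ACN}. We need a form of the estimate that detects the nearly extremal cases. For $0\le s\le1$ let
\[
f(s)=\big((1+s)^2-4s^2\big)^{1/2}=\big(\lambda^2-3(s-\tfrac13)^2\big)^{1/2}.
\]

\begin{lemma}\label{cost}
Let $\xi,\eta$ be unit vectors, let $c\in M$ satisfy $\|1-2c\|\le1$, and put $s=\frac12(\|c\xi\|^2+\|c^*\eta\|^2)$. Then $|\langle(x-cxc)\xi,\eta\rangle|\le f(s)\|x\|$ for all $x\in M$.
\end{lemma}

\begin{proof}
Put $\xi'=c\xi$ and $\eta'=c^*\eta$. For $t\ge0$ let $C=\cosh(t/2)$ and $S=\sinh(t/2)$. Then
\[
\langle x\xi,\eta\rangle-\langle x\xi',\eta'\rangle=\langle x(C\xi-S\xi'),C\eta-S\eta'\rangle-\langle x(S\xi-C\xi'),S\eta-C\eta'\rangle .
\]
By \eqref{half} we have $\re\langle\xi',\xi\rangle\ge\|\xi'\|^2$, so
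\[
\|C\xi-S\xi'\|^2+\|S\xi-C\xi'\|^2\le(1+\|\xi'\|^2)\cosh t-2\|\xi'\|^2\sinh t .
\]
The same holds for $\eta$ and $\eta'$. By the arithmetic--geometric mean inequality, the functional has norm at most $(1+s)\cosh t-2s\sinh t$. The infimum of this over $t\ge0$ is $f(s)$.
\end{proof}

By a \emph{compact lifting} of $W\subset A^\star$ we mean a map $L:W\to M^\star$ such that $(L\varphi)|_A=\varphi$ for all $\varphi\in W$ and $L(W)$ is weakly relatively compact.

\begin{lemma}\label{lifts}
Let $W\subset(A^\star)_1$ be weakly relatively compact. There are compact liftings $L_1,L_2,\dots$ of $W$, numbers $\eps_j\searrow0$, and functions $s_j:W\to[0,1]$ such that, for $\varphi\in W$ and $1\le i<j$, with $s_j=s_j(\varphi)$,
\begin{gather}
\|L_i\varphi\|\le f(s_i)+11\eps_i,\label{L1}\\
s_j\le s_i+2\eps_i,\qquad\|L_i\varphi-L_j\varphi\|\le2(s_i-s_j+2\eps_i)^{1/2}+22\eps_i .\label{L2}
\end{gather}
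\end{lemma}

\begin{proof}
By Proposition \ref{measures}, some state $\mu$ controls $W$. So does the state $\nu$ of Lemma \ref{control}. For each $\varphi\in W$ fix a Hahn--Banach extension $\hat\varphi=\|\varphi\|\langle\,\cdot\,\xi,\eta\rangle$.

Given $\eps\in(0,1)$, choose $\eps'\le\eps$ so that $|\varphi(a)|\le\eps$ whenever $\varphi\in W$, $a\in A_1$ and $\|a\|_\nu\le\eps'$. Lemma \ref{cut}, used with $\eps'$, gives a number $d=d(\eps)$ and an element $c$ for each $\varphi$. Put $\psi(x)=\hat\varphi(x-cxc)$. Since $\|cac\|_\nu\le\|c\|_\nu$ for $a\in A_1$, we have $\|\varphi-\psi|_A\|\le\eps$. Since $x-cxc=x(1-c)+(1-c)xc$, we have
\[
|\psi(x)|\le\|x(1-c)\xi\|+\|x^*(1-c)^*\eta\|\le2\eps\qquad(x\in M_1,\ \|x\|_\nu\le d).
\]
By the inequality $\omega\le\rho$ for $M$, we can write $\psi=\psi'+\psi''$, where $\|\psi''\|\le3\eps$ and $\psi'$ lies in a weakly compact set that does not depend on $\varphi$. The remainders $\varphi-\psi'|_A$ form a weakly relatively compact set and have norm at most $4\eps$.

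First take $\eps=1/16$. Then $\|\psi'\|\le\lambda+3/16\le3/2$ by Lemma \ref{cost}, and the remainders have norm at most $1/4$. Repeat the construction on the rescaled remainders, and so on. We obtain $\varphi=\sum_{n\ge0}\psi_n'|_A$, where $\psi'_n$ lies in a fixed weakly compact set and $\|\psi_n'\|\le\frac32\,4^{-n}$. The set of sums $\sum_n\psi_n'$ has $\omega=0$. Therefore every weakly relatively compact subset of $r(A^\star)_1$ has a compact lifting with values in $2r(M^\star)_1$.

Return to a general $\eps$, and add to $\psi'$ such a lifting of the remainder. This gives a compact lifting $L$ of $W$ with $\|L\varphi-\psi\|\le3\eps+8\eps=11\eps$. Carry this out for a sequence $\eps_j$ with $\eps_{j+1}\le\min\{\eps_j/2,d(\eps_j)\}$, obtaining $c_j$, $\psi_j$ and $L_j$. Put $s_j=\frac12(\|c_j\xi\|^2+\|c_j^*\eta\|^2)$. Then \eqref{L1} follows from Lemma \ref{cost}.

For $i<j$ we have $\|c_j^*\|_\nu\le d(\eps_i)$, and hence $\|c_j^*(1-c_i)\xi\|\le\eps_i$. With \eqref{half} this gives
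\[
\re\langle c_i\xi,c_j\xi\rangle\ge\re\langle c_j^*\xi,\xi\rangle-\eps_i\ge\|c_j\xi\|^2-\eps_i .
\]
Thus $\|(c_i-c_j)\xi\|^2\le\|c_i\xi\|^2-\|c_j\xi\|^2+2\eps_i$. In the same way $\|(c_i-c_j)^*\eta\|^2\le\|c_i^*\eta\|^2-\|c_j^*\eta\|^2+2\eps_i$. Adding these,
\[
\|(c_i-c_j)\xi\|^2+\|(c_i-c_j)^*\eta\|^2\le2(s_i-s_j+2\eps_i).
\]
Since $\|\psi_i-\psi_j\|\le\|(c_i-c_j)\xi\|+\|(c_i-c_j)^*\eta\|$, we obtain \eqref{L2}.
\end{proof}

Lemma \ref{lifts} gives compact liftings with any constant larger than $\lambda$. To reach $\lambda$ itself we let the index $j$ depend on $\varphi$.

\begin{theorem}\label{main}
Let $M$ be a von Neumann algebra. Let $A\subset M$ be a maximal subdiagonal algebra, a nest subalgebra, or any other algebra with property {\rm(H)}. For a bounded set $W\subset A^\star$ the following are equivalent.
\begin{itemize}
\item[(1)] $W$ is weakly relatively compact.
\item[(2)] $\lim_k\sup_{\varphi\in W}|\varphi(a_k)|=0$ for every wuC series $\sum_k a_k$ in $A$.
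\item[(3)] Some state $\mu$ on $M$ controls $W$.
\item[(4)] Each $\varphi\in W$ has an extension $\tilde\varphi\in M^\star$ with $\|\tilde\varphi\|\le\frac2{\sqrt3}\|\varphi\|$, in such a way that $\{\tilde\varphi\mid\varphi\in W\}$ is weakly relatively compact.
\end{itemize}
If $W\subset M_\star/A_\perp$, then $\mu$ in {\rm(3)} and all $\tilde\varphi$ in {\rm(4)} can be chosen normal.
\end{theorem}

\begin{proof}
Conditions (1), (2) and (3) are equivalent by Proposition \ref{measures}, and (4) implies (1) by restriction.

Assume (1). We may suppose $W\subset(A^\star)_1$. For $n\ge1$ the set
\[
\{\varphi/\|\varphi\|\mid\varphi\in W,\ 2^{-n}<\|\varphi\|\le2^{1-n}\}
\]
is weakly relatively compact. Suppose that each of these sets has a compact lifting with values in $\lambda(M^\star)_1$. Rescale these liftings and put $\tilde0=0$. The resulting set of extensions has $\omega=0$, because the $n$th layer has radius at most $2^{1-n}\lambda$. So it suffices to find a compact lifting of $W$ with values in $\lambda(M^\star)_1$.

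Take $L_j$ from Lemma \ref{lifts}. By the first inequality in \eqref{L2}, $s_j(\varphi)$ converges. By the second, $L_j\varphi$ converges in norm to an extension $L_\infty\varphi$ of $\varphi$, and $\|L_\infty\varphi\|\le\lambda$ by \eqref{L1}. Put
\[
L_{j+\theta}\varphi=(1-\theta)L_j\varphi+\theta L_{j+1}\varphi\qquad(0\le\theta\le1).
\]
Then $t\mapsto L_t\varphi$ is a norm continuous path of extensions on $[1,\infty]$. Let $t(\varphi)$ be the least $t$ with $\|L_t\varphi\|\le\lambda$, and put $\tilde\varphi=L_{t(\varphi)}\varphi$. It remains to show that $\omega(\{\tilde\varphi\mid\varphi\in W\})=0$.

Fix $\kappa\in(0,1/2)$ and $i$ with $11\eps_i\le\kappa^2$. Call an integer $j\ge i$ \emph{critical} for $\varphi$ if $\|L_j\varphi\|>\lambda-\kappa$. For such $j$, \eqref{L1} gives $f(s_j)>\lambda-2\kappa$, and hence $|s_j-\frac13|\le\frac54\sqrt\kappa$. By \eqref{L2},
\begin{equation}\label{crit}
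\|L_i\varphi-L_j\varphi\|\le6\kappa^{1/4}\qquad\text{if $i$ and $j$ are both critical}.
\end{equation}
We distinguish three cases.
\begin{itemize}
\item If $t(\varphi)\le i$, then $\tilde\varphi$ lies in the weakly relatively compact set $\sum_{j\le i}[0,1]\,L_j(W)$.
\item If $t(\varphi)=\infty$, then every $j\ge i$ is critical, so $\|\tilde\varphi-L_i\varphi\|\le6\kappa^{1/4}$.
\item Otherwise $j<t(\varphi)\le j+1$ for some $j\ge i$, and both $i$ and $j$ are critical. If $j+1$ is also critical, then \eqref{crit} and convexity give $\|\tilde\varphi-L_i\varphi\|\le6\kappa^{1/4}$. If it is not, then
\[
\|L_{j+\kappa}\varphi\|\le(1-\kappa)(\lambda+\kappa^2)+\kappa(\lambda-\kappa)\le\lambda .
\]
So $t(\varphi)\le j+\kappa$ and $\|\tilde\varphi-L_j\varphi\|\le3\kappa$. Hence $\|\tilde\varphi-L_i\varphi\|\le9\kappa^{1/4}$.
\end{itemize}
Thus $\omega(\{\tilde\varphi\mid\varphi\in W\})\le9\kappa^{1/4}$. Letting $\kappa\to0$ proves (4).

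Finally let $W\subset M_\star/A_\perp$. Apply Lemma \ref{riesz} to the difference of $\tilde\varphi$ and a normal extension of $\varphi$. It shows that the normal part of $\tilde\varphi$ also extends $\varphi$. Taking normal parts is a linear contraction, so (4) holds with normal extensions. A weakly relatively compact subset of $M_\star$ is controlled by a normal state (\cite{Ak}, \cite[Theorem III.5.4]{Ta}), and this state controls $W$.
\end{proof}

Since the Mackey topology is that of uniform convergence on weakly compact subsets of the predual, we obtain the following extension of \cite[Corollary 2.10]{U2}.

\begin{corollary}
For $A$ as in Theorem \ref{main}, the Mackey topology of the pair $(M,M_\star)$ restricts on $A$ to the Mackey topology of the pair $(A,M_\star/A_\perp)$.
\end{corollary}

\section{Supplementary Results}

\subsection{Optimality of the Constant}

For normal functionals, the best constant valid for all $A\subset M$ is either $1$ or $2/\sqrt3$, according to whether $M$ is finite or not. Part (1) below contains the lifting assertion of \cite[Theorem 2.9]{U2}. It needs no $E$-invariant trace, and by \cite{Ji} a subdiagonal algebra in a finite von Neumann algebra may have none.

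\begin{theorem}\label{dich}
Let $M$ be a von Neumann algebra.
\begin{itemize}
\item[(1)] Suppose that $M$ is finite, $A$ is as in Theorem \ref{main}, and $W\subset M_\star/A_\perp$ is weakly relatively compact. Then the Hahn--Banach extensions of the members of $W$ form a weakly relatively compact subset of $M_\star$.
\item[(2)] Suppose that $M$ is not finite. Then there are a maximal subdiagonal algebra $A\subset M$ and a weakly convergent sequence $(\varphi_k)$ in the unit ball of $M_\star/A_\perp$ such that every weakly relatively compact sequence of extensions $\tilde\varphi_k\in M^\star$ satisfies $\liminf_k\|\tilde\varphi_k\|\ge2/\sqrt3$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $\hat\varphi$ be a Hahn--Banach extension of $\varphi\in W$. Its normal part extends $\varphi$ by Lemma \ref{riesz}, and $\|\hat\varphi\|=\|\hat\varphi^n\|+\|\hat\varphi^s\|$. So $\hat\varphi$ is normal. As in the proof of Theorem \ref{main}, we may assume $\|\varphi\|=1$ for all $\varphi\in W$.

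Let $\mu$ be a normal state controlling $W$, and let $\tau$ be its composition with the center-valued trace. The support of $\tau$ is central and dominates that of $\mu$. Hence on $M_1$, $\|x\|_\tau\to0$ implies $\|x\|_\mu\to0$. Thus
\[
\Theta(t)=\sup\{|\varphi(a)|\mid\varphi\in W,\ a\in A_1,\ \|a\|_\tau\le t\}\longrightarrow0\qquad(t\to0).
\]
Take $\nu\ge\tau/2$ from Lemma \ref{control}. Write $\hat\varphi=\langle\,\cdot\,\xi,\eta\rangle$, and take $d$ and $c$ from Lemma \ref{cut}. Since $\tau$ is tracial, $\|ac\|_\tau\le\|c\|_\tau\le2\eps$ for $a\in A_1$. Splitting $a=a(1-c)+ac$, we get
\[
1=\|\varphi\|\le\|(1-c)\xi\|+\Theta(2\eps).
\]
By \eqref{half}, $\|(1-c)\xi\|^2+\|c\xi\|^2\le1$, so $\|c\xi\|^2\le2\Theta(2\eps)$. Therefore $|\hat\varphi(y)|\le\|y\xi\|\le\eps+\sqrt{2\Theta(2\eps)}$ whenever $y\in M_1$ and $\|y\|_\nu\le d$. So the set of all $\hat\varphi$ has $\rho=0$, and Proposition \ref{measures} for $M$ applies.

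(2) The algebra $M$ contains non-zero matrix units $(e_{ij})$ indexed by the ordered set $\{0,1,2,\dots,\infty\}$. Put $p_i=e_{ii}$ for $i\neq1$ and $p_1=1-\sum_{i\ne1}e_{ii}$. The block upper triangular algebra
\[
A=\{x\in M\mid p_ixp_j=0\text{ for }i>j\}
\]
is maximal subdiagonal for $E(x)=\sum_ip_ixp_i$. In a faithful normal representation choose a unit vector $\zeta=e_{00}\zeta$, and put $\zeta_i=e_{i0}\zeta$ and $x_{i,j}=\langle x\zeta_j,\zeta_i\rangle$. For $k\ge1$ define
\[
\varphi_k(a)=\tfrac23\,a_{0,\infty}+\tfrac{\sqrt2}3\,(a_{0,2k}+a_{2k+1,\infty})\qquad(a\in A).
\]
Since $a_{2k+1,2k}=0$, we have
\[
\varphi_k(a)=\Big\langle a\big(\sqrt{2/3}\,\zeta_\infty+\sqrt{1/3}\,\zeta_{2k}\big),\ \sqrt{2/3}\,\zeta_0+\sqrt{1/3}\,\zeta_{2k+1}\Big\rangle ,
\]
and so $\|\varphi_k\|\le1$. The functionals $a\mapsto a_{0,2k}+a_{2k+1,\infty}$ are the images of the unit vector basis under a bounded map $\ell^2\to M_\star/A_\perp$. Hence $(\varphi_k)$ converges weakly.

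The element $a_k=e_{0,\infty}+\sqrt2(e_{0,2k}+e_{2k+1,\infty})$ lies in $A$ and satisfies $\varphi_k(a_k)=2$. Also
\[
\|a_k-e_{2k+1,2k}\|=\left\|\begin{bmatrix}1&\sqrt2\\\sqrt2&-1\end{bmatrix}\right\|=\sqrt3 .
\]
So every extension satisfies $\sqrt3\,\|\tilde\varphi_k\|\ge2-|\tilde\varphi_k(e_{2k+1,2k})|$. The series $\sum_ke_{2k+1,2k}$ is wuC. If $(\tilde\varphi_k)$ is weakly relatively compact, the last term therefore tends to $0$.
\end{proof}

\begin{remark}{\rm
For $M=B(\ell^2)$, the example in (2) is a semifinite tracial $H^\infty$-algebra in the sense of \cite[\S3.1]{U2}. So in that setting liftability holds, but not through Hahn--Banach extensions.

For the whole dual, the constant $2/\sqrt3$ is needed even for finite tracial algebras. Take the product over $n$ of the algebras of upper triangular matrices indexed by $\{0,\dots,n\}$. In the $n$th factor let $n$ play the role of $\infty$, and define $\varphi_k$ as a limit along a free ultrafilter. The same computation applies.

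For commutative $M$ every state is tracial. The proof of (1) then shows that Hahn--Banach extensions work for all weakly relatively compact $W\subset A^\star$.}
\end{remark}

\subsection{Property (V), the Grothendieck Property and $L$-Embeddedness}

A Banach space has property (V) if condition (2) of Theorem \ref{main} characterizes the weakly relatively compact sets among the bounded subsets of its dual. It is a Grothendieck space if weak$^\star$ null sequences in its dual are weakly null. It is $L$-embedded if it is an $L$-summand in its bidual.

\begin{corollary}\label{V}
Let $A$ be a maximal subdiagonal algebra or a nest subalgebra of any von Neumann algebra. Then $A$ has property {\rm(V)} and is a Grothendieck space. Moreover $A^\star$ is $L$-embedded, and in particular weakly sequentially complete.
\end{corollary}

\begin{proof}
Property (V) is part of Theorem \ref{main}. Let $\varphi_n\to0$ in $\sigma(A^\star,A)$, and let $\sum_k a_k$ be a wuC series in $A$. The $\sigma$-weak sums $\sum_k\theta_ka_k$ define a bounded map $\ell^\infty\to A$, so Phillips' lemma gives $\sum_k|\varphi_n(a_k)|\to0$ as $n\to\infty$. Hence $\{\varphi_n\}$ satisfies condition (2) of Theorem \ref{main}. It is thus weakly relatively compact, and $\varphi_n\to0$ weakly.

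For the last assertion, let $\mu$ and $\nu$ be as in Lemma \ref{state}, and view them as normal states on $M^{\star\star}$. By Kaplansky's density theorem and \eqref{lim}, the conclusion of that lemma holds for positive contractions $h\in M^{\star\star}$, with $b$ in the algebra $A^{\perp\perp}$. The proof of Lemma \ref{riesz} therefore applies to $A^{\perp\perp}\subset M^{\star\star}$. It shows that the $L$-projection of $M^{\star\star\star}$ onto $M^\star$ maps the bidual of $A^\perp$ onto $A^\perp$. By \cite[Theorem IV.1.2 and Corollary IV.1.3]{HWW}, $A^\star=M^\star/A^\perp$ is $L$-embedded. Such spaces are weakly sequentially complete \cite[Theorem IV.2.2]{HWW}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} C.~A. Akemann, The dual space of an operator algebra, \emph{Trans. Amer. Math. Soc.} 126 (1967), 286--302.

\bibitem{ACN} J.~R. Angelos, C.~C. Cowen and S.~K. Narayan, Triangular truncation and finding the norm of a Hadamard multiplier, \emph{Linear Algebra Appl.} 170 (1992), 117--135.

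\bibitem{Ar} W.~B. Arveson, Analyticity in operator algebras, \emph{Amer. J. Math.} 89 (1967), 578--642.

\bibitem{BL1} D.~P. Blecher and L.~E. Labuschagne, Ueda's peak set theorem for general von Neumann algebras, \emph{Trans. Amer. Math. Soc.} 370 (2018), 8215--8236.

\bibitem{BL2} D.~P. Blecher and L.~E. Labuschagne, On a class of subdiagonal algebras, arXiv:2307.14815.

\bibitem{Bo} J. Bourgain, $H^\infty$ is a Grothendieck space, \emph{Studia Math.} 75 (1983), 193--216.

\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986), 269--300.

\bibitem{FP} F.~J. Fern\'andez-Polo and A.~M. Peralta, A short proof of a theorem of Pfitzner, \emph{Q. J. Math.} 61 (2010), 329--336.

\bibitem{GHXZ} Y. Gao, J. Huang, R. Xu and Y. Zhu, Cotype $2$ for Hardy quotients of noncommutative $L^1$-spaces, arXiv:2612.01294.

\bibitem{HWW} P. Harmand, D. Werner and W. Werner, \emph{$M$-ideals in Banach Spaces and Banach Algebras}, Lecture Notes in Math. 1547, Springer, 1993.

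\bibitem{Ha} V.~P. Havin, Weak completeness of the space $L^1/H^1_0$, \emph{Vestnik Leningrad. Univ.} 13 (1973), 77--81.

\bibitem{Ji} G. Ji, A counterexample to Arveson's finiteness question for subdiagonal algebras, arXiv:2611.17636.

\bibitem{JOS} G. Ji, T. Ohwada and K.-S. Saito, Certain structure of subdiagonal algebras, \emph{J. Operator Theory} 39 (1998), 309--317.

\bibitem{Ka} T. Kato, Fractional powers of dissipative operators, \emph{J. Math. Soc. Japan} 13 (1961), 246--274.

\bibitem{Ki} S.~V. Kislyakov, Absolutely summing operators on the disc algebra, \emph{St. Petersburg Math. J.} 3 (1992), 705--774.

\bibitem{Ko} H. Kosaki, An inequality of Araki--Lieb--Thirring (von Neumann algebra case), \emph{Proc. Amer. Math. Soc.} 114 (1992), 477--481.

\bibitem{Kr} H. Kruli\v sov\'a, C$^*$-algebras have a quantitative version of Pe{\l}czy\'nski's property (V), arXiv:1605.04900.

\bibitem{Pe} A. Pe{\l}czy\'nski, \emph{Banach Spaces of Analytic Functions and Absolutely Summing Operators}, CBMS Regional Conf. Ser. in Math. 30, Amer. Math. Soc., 1977.

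\bibitem{Pf} H. Pfitzner, Weak compactness in the dual of a C$^*$-algebra is determined commutatively, \emph{Math. Ann.} 298 (1994), 349--371.

\bibitem{Ra} N. Randrianantoanina, Hilbert transform associated with finite maximal subdiagonal algebras, \emph{J. Austral. Math. Soc. Ser. A} 65 (1998), 388--404.

\bibitem{Ta} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.

\bibitem{U1} Y. Ueda, On peak phenomena for non-commutative $H^\infty$, \emph{Math. Ann.} 343 (2009), 421--429.

\bibitem{U2} Y. Ueda, On the predual of non-commutative $H^\infty$, arXiv:1002.3672.

\bibitem{Xu} Q. Xu, On the maximality of subdiagonal algebras, \emph{J. Operator Theory} 54 (2005), 137--146; arXiv:math/0505304.

\end{thebibliography}
\end{document}
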